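# A short proof of diffusive mixing for reaction–diffusion wave trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandstede, Scheel, Schneider and Uecker proved that a small phase offset in a spectrally stable wave train spreads diffusively, with a self-similar profile given by the heat or Burgers equation. We give a short, self-contained proof of this theorem and of their companion theorem on localized perturbations. We subtract an explicit approximate solution and correct its phase at equally spaced times. The error solves a semilinear equation, none of its derivatives has to be estimated, and its decay follows from one scalar convolution inequality.

## 1. Introduction

### The theorem

Consider

$$u_t=Du_{xx}+f(u),\qquad x\in\mathbb R,\quad u\in\mathbb R^d,\tag{1}$$

with $D$ symmetric positive definite and $f$ smooth. Let $U(k_0x-\omega_0t)$ be a wave train, that is, a solution with $k_0\ne0$ and $U$ nonconstant and $2\pi$-periodic. On $L^2(\mathbb T)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, define

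$$L_\xi=k_0^2D(\partial+i\xi)^2+\omega_0(\partial+i\xi)+f'(U).$$

We assume spectral stability, as in [1, Hypothesis 2.1].

**(H)** Zero is an algebraically simple eigenvalue of $L_0$. All other eigenvalues of $L_0$, and all eigenvalues of $L_\xi$ for real $0<|\xi|\le\frac12$, have negative real part. The eigenvalue $\lambda(\xi)$ of $L_\xi$ that continues zero satisfies $\operatorname{Re}\lambda''(0)<0$.

By the implicit function theorem, $U$ belongs to a smooth family $U(\theta;k)$, for $k$ near $k_0$, of $2\pi$-periodic solutions of

$$k^2DU_{\theta\theta}+\omega(k)U_\theta+f(U)=0,\qquad \omega(k_0)=\omega_0.\tag{2}$$

Put

$$c_g=\omega'(k_0),\qquad \alpha=-\frac{\lambda''(0)}{2k_0^2},\qquad \beta=-\tfrac12\omega''(k_0).$$

We show in Section 2 that $\alpha$ is real, hence positive. Let

$$G(x,t)=\frac{e^{-x^2/(4\alpha t)}}{\sqrt{4\pi\alpha t}},\qquad H(x,t)=\int_{-\infty}^xG(y,t)\,dy,\qquad \Phi(h)=\frac\alpha\beta\log\Big(1+\frac\beta\alpha h\Big),$$

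with $\Phi(h)=h$ if $\beta=0$. The self-similar profile joining two phases $\phi_\pm$ is

$$\phi^*(x,t)=\phi_-+\Phi\big(\eta H(x,t)\big),\qquad \eta=\Phi^{-1}(\phi_+-\phi_-).\tag{3}$$

**Theorem.** *Assume (H). There are $\varepsilon,C>0$ with the following property. Let $\phi_\pm\in\mathbb R$, let $u_{\rm in}$ be bounded and uniformly continuous, and put $v(x)=u_{\rm in}(x)-U(k_0x+\phi_\pm)$ for $\pm x>0$. If*

$$E_0:=|\phi_+-\phi_-|+\|v\|_\infty\le\varepsilon,$$

*then the solution of (1) with $u(\cdot,0)=u_{\rm in}$ exists for all $t\ge0$. Moreover:*

**(a) Diffusive mixing.** *If $E_1:=E_0+\|v\|_{L^1}<\infty$, then*

$$\sup_x\big|u(x,t)-U\big(k_0x-\omega_0t+\phi^*(x-c_gt,1+t)\big)\big|\le CE_1\frac{\log(2+t)}{\sqrt{1+t}}.$$

**(b) Diffusive stability.** *If $\phi_+=\phi_-$ and $E_2:=E_0+\|(1+|x|)v\|_{L^1}<\infty$, then there is $\phi_{\lim}\in\mathbb R$ such that*

$$\sup_x\big|u(x,t)-U\big(k_0x-\omega_0t+\phi_-+\phi_{\lim}G(x-c_gt,1+t)\big)\big|\le C(E_2+E_2^2)\frac{\log(2+t)}{1+t}.$$

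This contains Theorems 1 and 2 of [1]. There the initial time is $1$ instead of $0$. After a constant is absorbed into the phase, the data there are $U(k_0x+\phi_0(x))+v_0(x)$ with $\phi_0(\pm\infty)=\phi_\pm$.

- In [1, Theorem 2], the functions $(1+x^2)\phi_0'$ and $(1+x^2)v_0$ are small in $H^2$. Then $E_1\le C\|(1+|x|)\phi_0'\|_{L^1}+C\|v_0\|_{L^1\cap L^\infty}$ is small. Part (a) gives the asserted rate $t^{-1/2+b}$ for every $b>0$, both for $\beta=0$ and for $\beta\neq0$.
- In [1, Theorem 1], $\phi_+=\phi_-$, and $(1+x^2)^{3/2}(\phi_0-\phi_-)$ and $(1+x^2)^{3/2}v_0$ are small in $H^3$ and $H^2$ respectively. Then $E_2$ is small, and (b) gives the asserted rate $t^{-1+b}$.

The formula displayed in Theorem 2(ii) of the arXiv version of [1] omits the constant $\phi_-$ and a factor $\beta/\alpha$, so it does not have the limits $\phi_\pm$. Formula (3) is the intended one and appears in [1, §2.4].

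### Previous results

Diffusive stability of periodic patterns under localized perturbations goes back to Schneider [2]. Later approaches include [3, 4, 5].

The proof of mixing in [1] uses the phase coordinates of [6], mode filters, maximal regularity for the resulting quasilinear system, and renormalization in Bloch space.

The most direct earlier proof that I know is in two papers of Johnson, Noble, Rodrigues and Zumbrun [7]. They assume smallness in $L^1\cap H^3$ and approximate the solution at rate $t^{-1/2+b}$. They study $u(x-\psi(x,t),t)$ for an unknown phase $\psi$. This requires a high-order damping estimate to recover lost derivatives, separate linear estimates for nonlocalized phases, and a comparison with the Burgers equation.

Later work added pointwise bounds [8], large phase offsets [9], merely bounded perturbations [10], and large bounded modulations [11]. These works also change the space variable by an unknown phase. Large offsets are not part of the theorem of [1] and are not treated here.

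### What is new

The contribution is the proof. It uses no unknown change of variables, mode filters, energy estimates, maximal regularity or renormalization. Compared with [1], it also needs less of the data and replaces $t^b$ by a logarithm.

The idea is as follows. Subtracting a modulated wave train from $u$ leaves a semilinear equation for the error $w$. This equation contains a term $O(\varepsilon)w$ whose coefficient does not decay, which is the usual reason for changing variables. Two observations make that term harmless.

1. After a long fixed time $T$, the linear evolution of any error is a phase modulation, up to a relative error $O(T^{-1/2})$. Moving this modulation into the phase contracts the error, and a contraction tolerates a small linear perturbation.
2. With one corrector in the ansatz, the residual is $O(t^{-3/2})$. The errors, and hence the phase corrections, are then summable.

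Several ingredients are known. The ansatz is the classical modulation expansion; see [6]. The Cole–Hopf transform is used in [1, 10]. Lemma 2 is a weak form of Jung's Green function bound [4], and is proved below. Refitting a phase after a fixed long time is a familiar device for orbital stability when there is a spectral gap; see for example [12]. De Rijk and van Winden [13] track planar fronts by a forced Hamilton–Jacobi equation, combined with a change of variables. Our phase corrections are a discrete-time relative of their forcing.

We use only textbook facts about semilinear parabolic equations, analytic semigroups and perturbation of simple eigenvalues. In particular, (1) is locally well posed for bounded uniformly continuous data, and a solution continues as long as it stays bounded.

## 2. An approximate solution

Replacing $x$ by $k_0x$, we may assume $k_0=1$. If $k_0<0$, this exchanges $\phi_+$ and $\phi_-$. The statement is unaffected, because $\Phi^{-1}(\phi^*)=(1-H)\Phi^{-1}(\phi_-)+H\Phi^{-1}(\phi_+)$.

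Translating the profiles, we may also assume $\phi_-=0$. No constant below changes under this translation.

Finally, rename $x-\omega_0t$ as $x$. The equation becomes

$$\mathcal R(u):=u_t-Du_{xx}-\omega_0u_x-f(u)=0.\tag{4}$$

It has the steady state $U$, with linearization $L=D\partial^2+\omega_0\partial+f'(U)$. The group velocity in this frame is $a=c_g-\omega_0$.

### The corrector

Let $V=\partial_kU(\cdot;1)$. Differentiating (2) in $\theta$ and in $k$ gives

$$L_0U'=0,\qquad L_0V=-2DU''-c_gU'.$$

By (H), $U'$ spans a complement of the range of $L_0$. The corresponding spectral projection is

$$\Pi_0p=\frac{U'}{2\pi}\int_{\mathbb T}Z\cdot p,$$

where $Z$ is a real, smooth, periodic adjoint null function. Hence there is a unique real $\tilde\alpha$ for which

$$L_0W=\tilde\alpha U'-c_gV-D(U'+2V')\tag{5}$$

has a real, smooth, periodic solution $W$. Fix such a $W$.

Put $p_\xi=U'+i\xi V-\xi^2W$. Since $L_\xi=L_0+i\xi(2D\partial+\omega_0)-\xi^2D$, the equations for $U'$, $V$ and $W$ give

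$$L_\xi p_\xi=(-ia\xi-\tilde\alpha\xi^2)p_\xi+O(|\xi|^3).$$

Apply the spectral projection $\Pi_\xi$ belonging to $\lambda(\xi)$. Since $\Pi_\xi p_\xi\to U'\neq0$ as $\xi\to0$, we obtain $\tilde\alpha=\alpha$ and, for small complex $\xi$,

$$\lambda(\xi)=-ia\xi-\alpha\xi^2+O(|\xi|^3).\tag{6}$$

### The ansatz

For a scalar function $h$ with small norm $\|h\|_{C^2}=\sum_{l\le2}\|\partial_x^lh\|_\infty$, define

$$A[h]=U(x+\phi;1+\phi_x)+\phi_{xx}W(x+\phi),\qquad \phi=\Phi(h).$$

We will take $h$ to solve

$$h_t+ah_x=\alpha h_{xx}.\tag{7}$$

**Lemma 1.** *For sufficiently small $\delta$, if $\|h\|_{C^2}\le\delta$ and $\|h+g\|_{C^2}\le\delta$, then pointwise*

$$|A[h]-U(x+\Phi(h))|\le C(|h_x|+|h_{xx}|),\tag{8}$$

$$|A[h+g]-A[h]-U'g|\le C(\delta|g|+|g_x|+|g_{xx}|).\tag{9}$$

*If $h$ also solves (7), then*

$$|\mathcal R(A[h])|\le CQ[h],\qquad Q[h]:=|h_x|^3+|h_{xx}|^{3/2}+|h_{xxx}|+|h_{xxxx}|.\tag{10}$$

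*The constant $C$ does not depend on $\delta$.*

*Proof.* We have $A[h]=\mathcal A(x,h,h_x,h_{xx})$, where $\mathcal A$ is smooth and periodic in $x$. Also $\mathcal A(x,h,0,0)=U(x+\Phi(h))$, so $\partial_h\mathcal A(x,0,0,0)=U'(x)$. The mean value theorem gives (8) and (9).

For (10), note that $\Phi''=-(\beta/\alpha)(\Phi')^2$, so (7) becomes

$$\phi_t=-a\phi_x+\alpha\phi_{xx}+\beta\phi_x^2.$$

Write $\equiv$ for equality up to $O(Q[\phi])$. Young's inequality and the boundedness of $\phi_{xx}$ give $\phi_x\phi_{xx}\equiv0$ and $\phi_{xx}^2\equiv0$. The same bounds for $h$, with the chain rule, give $Q[\phi]\le CQ[h]$. It therefore suffices to show that $\mathcal R(A[h])\equiv0$.

Put $k=1+\phi_x$. Differentiating and using (2), with all profiles evaluated at $(x+\phi;k)$, we find

$$\begin{aligned}\mathcal R\big(U(x+\phi;k)\big)={}&(\phi_t+\omega(k)-\omega_0k)U_\theta+(\phi_{xt}-\omega_0\phi_{xx})U_k\\&-\phi_{xx}D(U_\theta+2kU_{\theta k})-D(\phi_{xx}^2U_{kk}+\phi_{xxx}U_k).\end{aligned}$$

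By Taylor's formula, $\omega(k)-\omega_0k\equiv a\phi_x-\beta\phi_x^2$. The coefficients of $U_\theta$ and $U_k$ in the first line are thus $\equiv\alpha\phi_{xx}$ and $\equiv-c_g\phi_{xx}$. In terms carrying a factor $\phi_{xx}$ we may replace $k$ by $1$. By (5),

$$\mathcal R\big(U(x+\phi;k)\big)\equiv\phi_{xx}(L_0W)(x+\phi).$$

Now let $P=\phi_{xx}W(x+\phi)$. Since $\phi_{xxt}\equiv0$ and $\phi_t\phi_{xx}\equiv0$, we have $P_t\equiv0$. Also

$$P_x\equiv\phi_{xx}W'(x+\phi),\qquad P_{xx}\equiv\phi_{xx}W''(x+\phi),$$

$$f(A[h])-f(U(x+\phi;k))\equiv f'(U(x+\phi))P.$$

So adding $P$ changes the residual by $-\phi_{xx}(L_0W)(x+\phi)+O(Q[\phi])$. This proves (10). ∎

## 3. The linear estimate

Let

$$\Gamma_t(x)=G(x-at,t),\qquad \kappa_t(x)=t^{-1/2}e^{-|x-at|/\sqrt t}.$$

Then $\Gamma_t$ is the fundamental solution of (7), and

$$|\partial_x^l\Gamma_t|\le Ct^{-l/2}\kappa_t,\qquad 0\le l\le4.\tag{11}$$

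**Lemma 2.** *For all $t>0$ and bounded $w$, pointwise,*

$$|e^{tL}w|\le C\,\kappa_t*|w|,\qquad |e^{tL}w-U'\,\Gamma_t*(Z\cdot w)|\le Ct^{-1/2}\,\kappa_t*|w|.$$

*Proof.* Diagonalizing $D$ shows that the kernel of $e^{t(D\partial^2+\omega_0\partial)}$ is bounded by a constant times the kernel of the scalar semigroup $e^{t(\|D\|\partial^2+\omega_0\partial)}$. Summing the Duhamel series in the bounded potential $f'(U)$, we see that $e^{tL}$ has a kernel with

$$|K_t(x,y)|\le Ce^{Ct}t^{-1/2}e^{-|x-y+\omega_0t|^2/(Ct)}.$$

This proves both estimates on any bounded time interval. By (11), it remains to show that for large $t$

$$|K_t(x,y)-U'(x)\Gamma_t(x-y)Z(y)^{\mathsf T}|\le Ct^{-1}e^{-|z|/\sqrt t},\qquad z=x-y-at.\tag{12}$$

For $\xi\in\mathbb C$, the operator $e^{tL_\xi}=e^{-i\xi x}e^{tL}e^{i\xi x}$ on $\mathbb T$ has kernel

$$K_t^\xi(x,y)=\sum_{m\in\mathbb Z}e^{-i\xi(x-y-2\pi m)}K_t(x,y+2\pi m).$$

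Take $\xi=s\pm it^{-1/2}$ with $s$ real, choosing the sign so that $|e^{i\xi z}|=e^{-|z|/\sqrt t}$. Termwise integration and the Gaussian integral give

$$K_t(x,y)=\int_{-1/2}^{1/2}e^{i\xi z}e^{iat\xi}K_t^\xi(x,y)\,ds,\qquad \Gamma_t(x-y)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi z}e^{-\alpha t\xi^2}\,ds.\tag{13}$$

By the Gaussian bound, $S_\xi=e^{L_\xi}$ is an entire function of $\xi$ with values in the bounded operators $L^1(\mathbb T)\to L^\infty(\mathbb T)$. By (H) and spectral mapping, $S_0(1-\Pi_0)$ has spectral radius less than one on $L^2(\mathbb T)$. So does $S_\xi$ for real $0<|\xi|\le\frac12$. Each of these operators has a power of norm less than one, and this persists under small complex changes of $\xi$. By compactness, for any sufficiently small $s_0>0$ there is $c>0$ such that, for large $t$,

$$e^{tL_\xi}=\begin{cases}e^{t\lambda(\xi)}\Pi_\xi+O(e^{-ct}),&|s|\le s_0,\\ O(e^{-ct}),&s_0\le|s|\le\frac12.\end{cases}$$

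Also $\Pi_\xi=\Pi_0+O(|\xi|)$. These bounds hold first in the $L^2$ operator norm. The identities

$$e^{tL_\xi}=S_\xi e^{(t-2)L_\xi}S_\xi,\qquad \Pi_\xi=e^{-2\lambda(\xi)}S_\xi\Pi_\xi S_\xi$$

show that they also hold from $L^1$ to $L^\infty$, that is, uniformly for the kernels.

Since $\operatorname{Re}\xi^2=s^2-1/t$, expansion (6) gives, for $|s|\le s_0$ and $s_0$ small,

$$|e^{t(\lambda(\xi)+ia\xi)}-e^{-\alpha t\xi^2}|\le Ct|\xi|^3e^{-\alpha ts^2/2}.$$

Moreover $|e^{iat\xi}|\le e^{|a|\sqrt t}$. Hence, for all $|s|\le\frac12$,

$$\Big|e^{iat\xi}K_t^\xi(x,y)-\frac{e^{-\alpha t\xi^2}}{2\pi}U'(x)Z(y)^{\mathsf T}\Big|\le C(|\xi|+t|\xi|^3)e^{-\alpha ts^2/2}+Ce^{-ct/2}.$$

The right side has integral $O(t^{-1})$ over $|s|\le\frac12$. The integral of $|e^{-\alpha t\xi^2}|$ over $|s|>\frac12$ is exponentially small. Now (12) follows from (13). ∎

## 4. The iteration

Let $T\ge2$ be large and put $t_n=nT$ for $n\ge0$. Until $T$ is fixed in Step 4, all constants are independent of $T$, $n$ and the data.

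Start from $h_0(x,t)=\eta H(x-at,1+t)$ and define recursively

$$w_n=u(t_n)-A[h_n(t_n)],\qquad g_n(t)=\Gamma_{t-t_n}*(Z\cdot w_n),\qquad h_{n+1}=h_n+g_n.\tag{14}$$

Each $h_n$ is a smooth solution of (7) for $t\ge t_n$. We compare $u$ with $A[h_n]$ on $[t_n,t_{n+1}]$. Thus a correction $g_n$ is used only after it has diffused for time $T$.

We treat three norms at once, each with a decay exponent $\mu$. Put $\rho_t(x)=1+|x-at|/\sqrt{1+t}$.

- **Case 0:** $\|g\|_{(t)}=\|g\|_\infty$ and $\mu=\frac32$.
- **Case 1**, under the assumptions of (a): $\|g\|_{(t)}=\|g\|_{L^1}$ and $\mu=1$.
- **Case 2**, under the assumptions of (b), so that $\eta=0$: $\|g\|_{(t)}=\|\rho_tg\|_{L^1}$ and $\mu=\frac32$.

In each case,

$$\big\|\kappa_{t-s}*|g|\big\|_{(t)}\le4\|g\|_{(s)},\qquad 0\le s<t.\tag{15}$$

This is Young's inequality. In Case 2 it is combined with $\rho_t(x)\le\rho_s(y)+|x-y-a(t-s)|/\sqrt{t-s}$.

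Let $e_n=\|w_n\|_{(t_n)}$. We have $|\eta|\le CE_0$, and (8) gives $|w_0|\le|v|+C|\eta|e^{-|x|}$. So $e_0\le CE_i$ in Case $i$.

**Proposition 3.** *If $T$ is large enough and then $\varepsilon$ is small enough, the solution $u$ is global and, in Case $i$,*

$$e_n\le C_TE_i(n+1)^{-\mu}.\tag{16}$$

*Moreover,*

$$\|u(t)-A[h_n(t)]\|_\infty\le C_TE_0(n+1)^{-3/2},\qquad t_n\le t\le t_{n+1}.\tag{17}$$

*Proof.* In Steps 1–3, assume that $u$ exists up to time $t_n$, that $w_0,\dots,w_n$ are defined, and that

$$|\eta|+\sum_{j=0}^n\|w_j\|_\infty\le T^{-3}.\tag{$S_n$}$$

By (11), $\|h_n(t)\|_{C^2}\le CT^{-3}$ for $t\ge t_n$. The same holds for $h_{n+1}$ when $t\ge t_{n+1}$. So Lemma 1 applies with $\delta=CT^{-3}$.

**Step 1: the residual.** For $j\ge0$ put $\tau_j=t-t_j$ and $m_j=\kappa_{\tau_j}*|w_j|$. To account for $h_0$, put $\tau_{-1}=1+t$ and $m_{-1}=|\eta|e^{-|x-at|/\sqrt{1+t}}$. For $t\ge t_n$, (11) gives

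$$|\partial_x^lh_n|\le C\sum_{j=-1}^{n-1}\tau_j^{-l/2}m_j,\qquad 1\le l\le4.$$

In this sum $\tau_j\ge1$, and $\sum m_j\le2T^{-3}\le1$. Hölder's inequality therefore gives

$$\Big(\sum\tau_j^{-l/2}m_j\Big)^{3/l}\le\sum\tau_j^{-3/2}m_j,\qquad l=1,2.$$

So (10) yields a bound that is linear in the earlier errors:

$$|\mathcal R(A[h_n])|\le C\sum_{j=-1}^{n-1}\tau_j^{-3/2}m_j.$$

For $j\ge0$ we have $\tau_j\ge(n-j)T$, and $\|m_j\|_{(t)}\le4e_j$ by (15). The term $j=-1$ has norm at most $2|\eta|(1+t)^{-\mu}$. Hence

$$r_n:=\int_{t_n}^{t_{n+1}}\|\mathcal R(A[h_n])\|_{(t)}\,dt\le CT^{-1/2}\sum_{j=0}^{n-1}\frac{e_j}{(n-j)^{3/2}}+\frac{CT|\eta|}{(n+1)^\mu}.\tag{18}$$

In Case 0, this and $(S_n)$ give $e_n+r_n\le CT^{-2}$.

**Step 2: one time interval.** The difference $w=u-A[h_n]$ satisfies

$$w(t)=e^{(t-t_n)L}w_n+\int_{t_n}^te^{(t-s)L}\big(Bw-\mathcal R(A[h_n])\big)(s)\,ds,\tag{19}$$

where $B=\int_0^1f'(A[h_n]+\sigma w)\,d\sigma-f'(U)$.

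Let $J=[t_n,t']\subset[t_n,t_{n+1}]$ be an interval on which $u$ exists and $\|w\|_\infty\le T^{-3/2}$. Since $|A[h_n]-U|\le CT^{-3}$, we have $|B|\le CT^{-3/2}$ on $J$.

Regard $B$ as a given coefficient. By Lemma 2 and (15), the linear map

$$w\mapsto\int_{t_n}^te^{(t-s)L}Bw\,ds$$

has norm at most $CT^{-1/2}\le\frac12$ with respect to $\sup_{t\in J}\|w(t)\|_{(t)}$, in all three cases. By Case 0, the Neumann series for (19) converges uniformly to $w$. Estimating the series in each norm gives

$$\sup_{t\in J}\|w(t)\|_{(t)}\le C(e_n+r_n).\tag{20}$$

In Case 0 the right side is at most $CT^{-2}\le\frac12T^{-3/2}$. By continuity and the continuation criterion, $u$ exists up to $t_{n+1}$ and we may take $J=[t_n,t_{n+1}]$. Substituting (20) into (19) gives

$$\|w(t_{n+1})-e^{TL}w_n\|_{(t_{n+1})}\le CT^{-1/2}e_n+Cr_n.\tag{21}$$

**Step 3: correcting the phase.** At time $t_{n+1}$,

$$w_{n+1}=\big(w-e^{TL}w_n\big)+\big(e^{TL}w_n-U'g_n\big)-\big(A[h_n+g_n]-A[h_n]-U'g_n\big).$$

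The first term is bounded by (21). The second is at most $CT^{-1/2}\kappa_T*|w_n|$ pointwise, by Lemma 2. The third has the same bound, by (9) and (11). By (15),

$$e_{n+1}\le CT^{-1/2}e_n+Cr_n.$$

Together with (18), this gives a constant $C_1$, independent of $T$, such that

$$e_{n+1}\le C_1T^{-1/2}\sum_{j=0}^n\frac{e_j}{(n+1-j)^{3/2}}+\frac{C_1T|\eta|}{(n+2)^\mu}.\tag{22}$$

**Step 4: induction.** For $0\le\mu\le\frac32$,

$$\sum_{j=0}^n(n+1-j)^{-3/2}(j+1)^{-\mu}\le15\,(n+2)^{-\mu}.\tag{23}$$

Indeed, for positive integers with $p+q=n+2$ we have

$$p^{-3/2}q^{-\mu}\le\min(p,q)^{-3/2}\Big(\frac{n+2}2\Big)^{-\mu},$$

and $2^{5/2}\zeta(3/2)<15$.

Fix $T$ so large that Steps 1–3 apply and $15C_1T^{-1/2}\le\frac12$. Put $M=e_0+2C_1T|\eta|$, so that $M\le C_TE_i$ in Case $i$. Choose $\varepsilon$ so small that $|\eta|+3M\le T^{-3}$ in Case 0.

Suppose that $e_j\le M(j+1)^{-\mu}$ for all $j\le n$, in each applicable case. This is true for $n=0$. Case 0 gives $(S_n)$, because $\zeta(3/2)<3$. So $u$ exists up to $t_{n+1}$, and (22) and (23) give

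$$e_{n+1}\le\big(\tfrac12M+C_1T|\eta|\big)(n+2)^{-\mu}\le M(n+2)^{-\mu}.$$

This proves global existence and (16). Estimate (17) follows from (20), (18) and (23). ∎

## 5. Proof of the asymptotics

Constants may now depend on the fixed $T$. Let $t_n\le t\le t_{n+1}$, so that $1+t$ is comparable to $n+1$. By (17), it suffices to prove the estimates of the Theorem with $A[h_n(t)]$ in place of $u(t)$.

We have $h_n=h_0+\sum_{0\le j<n}g_j$, and (11) gives

$$\|g_j(t)\|_{C^2}\le C(n-j)^{-1/2}\|w_j\|_{L^1},\qquad 0\le j<n.\tag{24}$$

**Proof of (a).** By (24) and Case 1 of (16), splitting the sum at $j=n/2$,

$$\|h_n(t)-h_0(t)\|_{C^2}\le CE_1\sum_{j=0}^{n-1}\frac1{(n-j)^{1/2}(j+1)}\le CE_1\frac{\log(2+t)}{\sqrt{1+t}}.$$

The first two $x$-derivatives of $h_0$ are $O(|\eta|(1+t)^{-1/2})$. So (8) gives

$$\|A[h_n(t)]-U(\cdot+\Phi(h_0(t)))\|_\infty\le CE_1\frac{\log(2+t)}{\sqrt{1+t}}.$$

Since $\Phi(h_0(x,t))=\phi^*(x-at,1+t)$, returning to the original frame proves (a). ∎

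**Proof of (b).** Here $h_0=0$. Put

$$\gamma_j=\int_{\mathbb R}Z\cdot w_j,\qquad \phi_{\lim}=\sum_{j\ge0}\gamma_j,\qquad \bar G(x,t)=G(x-at,1+t).$$

Case 2 of (16) gives $|\gamma_j|\le CE_2(j+1)^{-3/2}$. So the series converges and $|\phi_{\lim}|\le CE_2$.

For $0\le j<n/2$ we have $t-t_j\ge t/2\ge1$. By the mean value theorem, the difference

$$\Gamma_{t-t_j}(x-y)-\bar G(x,t)=G\big(x-at-(y-at_j),\,t-t_j\big)-G(x-at,1+t)$$

and its first two $x$-derivatives are bounded by

$$C\Big(\frac{|y-at_j|}{t}+\frac{1+t_j}{t^{3/2}}\Big)\le C\,\frac{\sqrt{1+t_j}}{1+t}\,\rho_{t_j}(y).$$

Integrating against $Z\cdot w_j$ and using (16), we obtain

$$\|g_j(t)-\gamma_j\bar G(t)\|_{C^2}\le\frac{CE_2}{(1+t)(j+1)},\qquad 0\le j<n/2.$$

For the remaining indices, (24) and (16) give

$$\sum_{n/2\le j<n}\|g_j(t)\|_{C^2}+\sum_{j\ge n/2}|\gamma_j|\,\|\bar G(t)\|_{C^2}\le\frac{CE_2}{1+t}.$$

Adding these bounds,

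$$\|h_n(t)-\phi_{\lim}\bar G(t)\|_{C^2}\le CE_2\frac{\log(2+t)}{1+t}.$$

The first two $x$-derivatives of $\bar G$ are $O((1+t)^{-1})$, and $|\Phi(h_n)-h_n|\le Ch_n^2\le CE_2^2(1+t)^{-1}$. So (8) gives

$$\|A[h_n(t)]-U(\cdot+\phi_{\lim}\bar G(t))\|_\infty\le C(E_2+E_2^2)\frac{\log(2+t)}{1+t}.$$

Returning to the original frame proves (b). ∎
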